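\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CX}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qd}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Infinitely many exotic monotone Lagrangian surfaces in $\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vianna showed that $\CP^2$ contains infinitely many monotone Lagrangian tori up to Hamiltonian isotopy. We prove the same for every closed surface that has a Lagrangian embedding in $\CP^2$, with the necessary exception of $\RP^2$. The new surfaces are distinguished by the embedded symplectic discs of Maslov index $1$ that they bound.
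\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{V1}, Vianna attached to each Markov triple $(a,b,c)$ a monotone Lagrangian torus $T(a^2,b^2,c^2)\subset\CP^2$. He proved that different triples give tori that are Lagrangian isotopic but not Hamiltonian isotopic, a result found independently by Galkin and Mikhalkin. Infinite families of tori were later produced in del Pezzo surfaces \cite{V2,PT} and in higher projective spaces \cite{CHW}. Recently, Adaloglou and Hauber \cite{AH} announced that every monotone Lagrangian torus in $\CP^2$ is Hamiltonian isotopic to one of Vianna's.

The torus is only one of infinitely many surfaces for which the question makes sense. The closed connected surfaces with a Lagrangian embedding in $\CP^2$ are the torus, $\RP^2$, and the non-orientable surfaces with
\begin{equation}\label{range}
\chi<0,\qquad \chi\equiv 0 \text{ or } 1 \pmod 4 .
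\end{equation}
The congruence is due to Audin \cite{Au}, and the Klein bottle was excluded by Shevchishin \cite{Sh}; see also \cite{DHL}. The Lagrangian $\RP^2$ is unique up to Hamiltonian isotopy \cite{LW,BLW}. The usual constructions of the surfaces \eqref{range} add small handles, which destroy monotonicity. A monotone example with $\chi=-4$ was given by Abreu and Gadbled \cite{AG}.

We show that Vianna's phenomenon occurs in every topological type where it can.

\begin{theorem}\label{mainthm}
Let $\Sigma\neq\RP^2$ be a closed connected surface that admits a Lagrangian embedding in $\CP^2$. Then $\CP^2$ contains infinitely many monotone Lagrangian submanifolds diffeomorphic to $\Sigma$, all Lagrangian isotopic, no two of which are related by a symplectomorphism. In particular, no two are Hamiltonian isotopic.
\end{theorem}

For the torus this is \cite{V1}, and we prove all the cases \eqref{range}. We do not classify the monotone surfaces of these types.

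The invariant of \cite{V1} counts holomorphic discs of Maslov index $2$. On a non-orientable surface such a disc can break into two discs of index $1$, so the usual proof of invariance fails. There is also no torus fibration having our surfaces as fibres. We therefore avoid counting. We show that on a given monotone surface with $\chi<0$, only finitely many homotopy classes of loops bound an \emph{embedded symplectic} disc of Maslov index $1$ in the complement. This is our only use of holomorphic curves. We then mutate a surface alternately along two Lagrangian discs and carry symplectic discs through the mutations by hand. This yields pairs of discs whose boundary classes differ by larger and larger multiples of an integral class. The remaining work is to find, for each $\chi$, a monotone surface on which the process can start.

\begin{remark}
Mutation along a Lagrangian disc is due to Yau \cite{Y}, and was developed in \cite{STW,PT}. Infinite families of exact surfaces of higher genus in Stein surfaces were found by Casals and Gao \cite{CG}. Our finiteness argument follows the pattern of the persistence of exceptional spheres; embedded planes in the complement of a torus are used in \cite{DGI,AH}. For $\chi=-4$ we start from the pair of projective planes of \cite{AG}. For $\chi=-3$ we start from a tropical Lagrangian in the sense of Mikhalkin \cite{Mi} and Matessi \cite{Ma}.
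\end{remark}

Here is the plan of the paper.

In section \ref{ops} we describe mutation and surgery in a common local model, and determine their effect on discs.

In section \ref{SFT} we prove the finiteness statement and define our invariant.

In section \ref{proof} we isolate a configuration of three discs that makes the invariant grow, construct it for every $\chi$ in \eqref{range}, and deduce Theorem \ref{mainthm}.

\section{Attached discs, mutation and surgery}\label{ops}

Throughout, $X=\CP^2$ and a line has area $3$. A Lagrangian $L$ is monotone if $\mu=2\omega$ on $H_2(X,L)$, where $\mu$ is the Maslov class. All areas then lie in $\frac12\Z$. On cotangent bundles, $\omega=dp\wedge dq$.

\subsection{Attached discs}

\begin{definition}
An embedded closed disc $C\subset X$ is \emph{attached} to a Lagrangian surface $L$ if $C\cap L=\del C$ and $TC\cap TL=T\del C$ along $\del C$. An inward vector $\eta$ of $C$ gives a non-zero covector $n=\omega(\eta,\cdot)|_{TL}$. Up to positive scale, these covectors form a knot in the cosphere bundle $S^*L$, the \emph{link} of $C$. Attached discs are \emph{separate} if their interiors are disjoint and their links are disjoint. Their boundaries may cross.
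\end{definition}

We use two kinds of attached discs.
\begin{itemize}
\item[-] For a \emph{Lagrangian disc} $D$ we write $\nu$ in place of $n$. It co-orients $\del D$. An oriented curve crosses $\del D$ \emph{positively} if $\nu$ is positive on its tangent.
\item[-] A \emph{minimal disc} $\Delta$ is an attached symplectic disc of area $\frac12$. Here $n$ is non-zero on $T\del\Delta$. We always orient $\del\Delta$ so that $n$ is negative on its tangent.
\end{itemize}

\begin{lemma}\label{collar}
Let $(c_s,n_s)$, $s\in[0,1]$, be a smooth family starting at the link of a minimal disc $\Delta$, where $c_s$ is an embedded loop in $L$ and $n_s(\dot c_s)<0$. Then there is a minimal disc with link $(c_1,n_1)$ that is conical near $L$ in a given Weinstein neighbourhood. If $\Delta$ is separate from finitely many attached discs and the family avoids their links, then the new disc is separate from them too.
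\end{lemma}

\begin{proof}
Write $T^*L\setminus L=(\R\times S^*L,d(e^r\alpha))$. Near $L$, an attached disc is the trace of knots $K_r\subset S^*L$ that converge to its link as $r\to-\infty$, with $\del_rK_r\to0$. On such a trace the symplectic form has density $e^r(\alpha(\dot K_r)+d\alpha(\del_rK_r,\dot K_r))$. This is non-zero if $K_r$ moves slowly in a compact family of knots transverse to $\ker\alpha$. Starting at a very negative $r$, let $K_r$ move slowly to the link of $\Delta$, follow the given family, and then stay constant. The relative homotopy class, hence the area, is unchanged. The other discs are avoided because for such $r$ they are close to the cylinders over their links.
\end{proof}

\subsection{The local model}

Write the points of $T^*\R^2$ as $(q,p)\in\CX^2$, and put
\[
z_\pm=\frac{q\mp ip}{\sqrt2},\qquad h=\im(\bar qp)=\frac{|z_+|^2-|z_-|^2}{2},
\]
\[
\theta_\pm=\arg z_\pm,\qquad w_+=z_-e^{-i\theta_+},\qquad w_-=\bar z_+e^{i\theta_-}.
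\]
On $\{z_\pm\ne0\}$, the functions $(h,\theta_\pm,w_\pm)$ are coordinates, and
\begin{equation}\label{form}
\omega=dh\wedge d\theta_\pm-\tfrac i2\,dw_\pm\wedge d\bar w_\pm .
\end{equation}
The set $\{h=0\}$ consists of the points $(se^{i\psi},te^{i\psi})$ with $s,t\in\R$. There $w_+=w_-=:w$, and with $\delta=\arg(s+it)$ we have
\begin{equation}\label{angles}
\theta_\pm=\psi\mp\delta,\qquad \arg w=2\delta=\theta_--\theta_+ .
\end{equation}
An embedded arc $\gamma\subset\CX\setminus0$ gives a Lagrangian annulus $L_\gamma=\{h=0,\ w\in\gamma\}$. An arc ending radially at $0$ gives a Lagrangian disc.

Let $\varphi$ be a compactly supported Hamiltonian diffeomorphism of the $w$-plane. Cutting off its Hamiltonian by a function of $h$, we get Hamiltonian diffeomorphisms $\Phi_\pm$ of the two regions $\{\pm h>0\}$. They are supported where $|h|$ is as small as we like, and near $h=0$ they are
\[
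\Phi_\pm(h,\theta_\pm,w_\pm)=(h,\theta_\pm,\varphi(w_\pm)).
\]
This formula extends $\Phi_\pm$ symplectically across the points of $\{h=0\}$ where $w\neq0$ and $\varphi(w)\neq0$.

\subsection{Mutation}

Let $D$ be a Lagrangian disc attached to a monotone surface $L$. Assume that $v=\del D$ is non-zero in $H_1(L;\R)$. Choose coordinates $(t,\theta)$ on $L$ near $v=\{t=0\}$, with $\theta\in\R/2\pi\Z$ and $\nu=dt$. Let $C$ be an attached disc, separate from $D$, with boundary transverse to $v$. We say that $C$ \emph{has sign} $\pm$ if $\pm n(\del_\theta)>0$ at every point of $\del C\cap v$.

\begin{lemma}\label{mutation}
Let $C_1,\dots,C_l$ be Lagrangian or minimal discs, each having a sign. There are a monotone surface $L'$ Lagrangian isotopic to $L$, an identification $L'\cong L$, and a Dehn twist
\[
\tau(t,\theta)=(t,\theta+\kappa(t)),\qquad \kappa\text{ going from $0$ to $2\pi$},
\]
supported arbitrarily near $v$, with the following properties.
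\begin{itemize}
\item[(i)] A Lagrangian disc $D'$ is attached to $L'$ along $v$, with co-orientation $-\nu$.
\item[(ii)] Each $C_j$ gives a disc $C_j'$ of the same kind, attached to $L'$ and separate from $D'$. Its link is that of $C_j$ if the sign is $+$, and the image of that link under $\tau$ if the sign is $-$. Separate discs remain separate.
\item[(iii)] Any finitely many prescribed non-zero values in $\R/2\pi\Z$ are taken by $\kappa$ exactly once, with $\kappa'>0$.
\end{itemize}
\end{lemma}

\begin{proof}
By the normal form for clean intersections \cite{Pz}, there is a Weinstein neighbourhood of $L$ in which $D=\{t=p_\theta=0,\ p_t\ge0\}$. Regard $(1-p_t,\theta)$ as polar coordinates on $\R^2$, with momenta $(t,p_\theta)$, and extend this chart over $D$ by Weinstein's theorem. Then $D$ is the unit disc in the zero section of $T^*\R^2$, we have $h=p_\theta$, and the point $(t,\theta)\in L$ is $(e^{i\theta},te^{i\theta})$. So $D$ lies over the segment $[0,1/\sqrt2]$ of the $w$-plane. Near $D$ we have $L=L_\gamma$, where $\gamma(t)$ passes upwards through the end of this segment.

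Choose $\varphi$, supported in a thin neighbourhood of the segment, that pulls a finger of $\gamma$ along the segment and over the origin. A small bulge to the other side makes up the area. Define $L'$ by replacing $L_\gamma$ with $L_{\varphi(\gamma)}$, and identify it with $L$ by $\Phi_+$. By \eqref{angles}, $\Phi_-=\Phi_+\circ\tau$ on $L$, where
\[
\kappa(t)=\arg\gamma(t)-\arg\varphi(\gamma(t)).
\]
The finger goes clockwise around the origin, so $\kappa$ goes from $0$ to $2\pi$. We can make its argument decrease strictly, except where it is arbitrarily close to $0$ or $-2\pi$. This gives (iii). The disc $D'$ lies over an arc from $\varphi(\gamma(0))$ to the origin. The origin is now on the other side of the curve, which gives (i).

By \eqref{form}, $n(\del_\theta)=dh(\eta)$. Hence, near $D$, the interior of a disc of sign $\pm$ lies in $\{\pm h>0\}$. Take the supports of $\Phi_\pm$ this close to $D$ and put $C_j'=\Phi_\pm(C_j)$. As $L'$ and $D'$ lie in $\{h=0\}$ there, (ii) follows.

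Finally, let $\xi$ be a closed $1$-form on $L$ equal to $d\theta$ near $v$. For small $s>0$, the graph $L_s$ of $s\xi$ lies in $\{h>0\}$ near $D$, so it is Hamiltonian isotopic to $\Phi_+(L_s)$. As $s\to0$, the surfaces $\Phi_+(L_s)$ converge smoothly to $L'$. This gives a Lagrangian isotopy from $L$ to $L'$ in three stages, of which the first and last have opposite fluxes. Hence $L'$ is monotone.
\end{proof}

\subsection{Surgery}\label{surgery}

Let $I\subset X$ be a union of Lagrangian surfaces with only transverse double points. Near a double point choose a Darboux chart in which the first branch is $\{p=0\}$ and the second is $\{q=0\}$. Their union is $\{h=0,\ w\in\R\}$. Choose $\varphi$, with tiny support, that moves $\R$ to a curve $\gamma$ passing above the origin. We arrange that, on the way from the first branch to the second, $\delta=\frac12\arg w$ increases strictly from $0$ to at most $5\pi/8$ and then returns to $\pi/2$. The overshoot allows $\varphi$ to preserve area. Replacing the branches by $L_\gamma$ is the Lagrangian surgery \cite{Po} with a \emph{positive neck}. The conjugate curve, on which $\delta\le0$, gives the \emph{negative neck}. Each neck lowers the total Euler characteristic by $2$.

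We extend $\mu$ to $H_2(X,I)$ as follows. At a double point, split the tangent space into two symplectic planes, each meeting both branches in lines. Join the branches by turning one line forwards and the other backwards, each by less than half a turn. The homotopy class of this path is independent of the splitting: in the chart above it is the class with constant $\det^2$. Call $I$ \emph{monotone} if $\mu=2\omega$.

The tangent planes of either neck follow such a path along an arc $\psi=\mathrm{const}$. Moreover this arc and the corner it replaces enclose signed area zero. Therefore \emph{surgery at any set of double points preserves monotonicity}.

We next smooth the corners of polygons with sides on $I$. Write
\[
\qd{\psi_0}{\psi_1}=\{(se^{i\psi_0},te^{i\psi_1}):s,t\ge0\}.
\]

\begin{lemma}\label{corners}
The following surfaces can be attached to a neck.
\begin{itemize}
\item[(a)] The Lagrangian quadrant $\qd{\psi_0}{\psi_0\pm\frac\pi2}$ has a Lagrangian smoothing with interior in $\{\pm h>0\}$. It is attached along the arc $\psi=\psi_0\pm\delta$, with $\nu=\pm d\theta_\pm$.
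\item[(b)] The symplectic quadrant $\qd{\psi_0}{\psi_0}$ for a positive neck, or $\qd{\psi_0}{\psi_0+\pi}$ for a negative neck, can be \emph{rounded} without changing its area. It is attached along the arc $\psi=\psi_0$.
\item[(c)] There is a Lagrangian \emph{neck disc}, attached along a circle $w=\mathrm{const}$ with $\nu=d\delta$. The arc in (b) crosses it once, positively.
\end{itemize}
For quadrants meeting only at the origin, these surfaces are separate. Where two arcs as in (a) with opposite signs meet, each crosses the other positively when run with $\delta$ decreasing.
\end{lemma}

\begin{proof}
The interior of the quadrant in (a) is $\{\pm h>0,\ \theta_\pm=\psi_0,\ w_\pm\in\R\}$. Take the closure of its image under $\Phi_\pm$. The quadrant in (b) is the lift $\{h=0,\ \psi=\psi_0\}$ of a half-plane of the $w$-plane. Replace the half-plane by its image under $\varphi$, which is the side of $\gamma$ not containing $0$. For (c), take the disc over the segment of the imaginary axis from $0$ to $\gamma$. The covectors are read off from \eqref{form}. Those of (b) and (c) are opposite where they meet. They vanish on $\del_\psi$, while that of (a) has sign $\pm$ on $\del_\psi$. The last statement follows from \eqref{angles}.
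\end{proof}

Thus polygons with such corners become attached discs. A symplectic corner whose tangent cone is as in (b) can first be made equal to that cone. Indeed, cutting off its higher order terms is a $C^1$-small change that preserves the boundary conditions.

\begin{lemma}\label{flip}
Suppose that a neck of a monotone surface is traversed exactly once by $\del D_1$, as in (a), and exactly once by the boundary of a minimal disc $\Delta$, as in (b), along disjoint arcs. After a mutation along the neck disc, $\del\Delta$ crosses $\del D_1$ there exactly once, positively.

Suppose that $\del D_2$ also traverses the neck once, along a third disjoint arc, as in (a) with the sign opposite to that of $D_1$. Then after the mutation it misses $\del\Delta$ there and meets $\del D_1$ once. Each of $\del D_1,\del D_2$ crosses the other positively when run in the direction co-orienting the original neck disc.
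\end{lemma}

\begin{proof}
The neck circle is non-zero in real homology, as it crosses the co-oriented curve $\del D_1$ once. Choose $(t,\theta)$ so that the arcs are lines $\theta=\mathrm{const}$ and $D_1$ has sign $+$. Then $D_2$ has sign $-$. By Lemma \ref{collar}, tilt the link of $\Delta$ slightly so that it has sign $-$. Now apply Lemma \ref{mutation}. The signs of the crossings are given by $d\theta(\tau_*\del_t)=\kappa'$ and $\tau_*(-d\theta)(\del_t)=\kappa'$.
\end{proof}

\subsection{Example}\label{example}

\begin{definition}
Two separate Lagrangian discs form a \emph{Kronecker pair} if their boundaries meet transversally in two points, and can be oriented so that each crosses the other positively at both.
\end{definition}

Let $g$ be a Morse function on a surface $T$. A \emph{zigzag} consists of two arcs $\alpha_1,\alpha_2$ of the level $g=0$, without critical points in their interiors, that join distinct saddles $y,y'$. We require them to bound a sector where $g>0$ at $y$, and a sector where $g<0$ at $y'$. For instance, for
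\begin{equation}\label{cos}
g=\cos\theta_1+\cos\theta_2,
\end{equation}
the segments from $y=(0,\pi)$ to $y'=(\pm\pi,2\pi)$ form a zigzag.

Suppose that $I$ contains $T$ and, over the zigzag, the graph of $dg$ in a Weinstein chart. Suppose also that the Lagrangian bigons
\[
B_i=\{s\,dg(x):x\in\alpha_i,\ 0\le s\le1\}
\]
lie in the chart and meet $I$ only along their sides. Take Morse coordinates with $g=q_1q_2$ at $y$ and $g=-q_1q_2$ at $y'$, in which $\alpha_1,\alpha_2$ are the positive half-axes. The symplectic shears $q\mapsto q\mp(p_2,p_1)$ turn the graph into $\{q=0\}$. The corners of $B_1,B_2$ and their arcs in the necks are then
\begin{equation}\label{table}
\begin{array}{lllll}
\text{at }y: & \qd{0}{\frac\pi2}, & \qd{\frac\pi2}{0}, & \psi=\delta, & \psi=\frac\pi2-\delta,\\[3pt]
\text{at }y': & \qd{0}{-\frac\pi2}, & \qd{\frac\pi2}{\pi}, & \psi=-\delta, & \psi=\frac\pi2+\delta.
\end{array}
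\end{equation}

\begin{lemma}\label{zigzag}
With a positive neck at $y$ and a negative neck at $y'$, the bigons become a Kronecker pair.
\end{lemma}

\begin{proof}
By \eqref{table}, the boundaries cross once in each neck. Run both from $y$ to $y'$ on $T$ and back on the graph. Then $\delta$ decreases at both crossings, and Lemma \ref{corners} applies.
\end{proof}

\section{Holomorphic planes - SFT}\label{SFT}

Let $L\subset X$ be a closed connected monotone Lagrangian surface with $\chi(L)<0$. Fix a metric of constant negative curvature on $L$, scaled so that the unit codisc bundle embeds as a Weinstein neighbourhood. Then $X\setminus L$ has the negative cylindrical end $((-\infty,0]\times S^*L,d(e^r\alpha))$. The closed Reeb orbits are the oriented closed geodesics. They are non-degenerate and non-contractible in $L$, and no two are freely homotopic in $L$.

\subsection{Results on punctured curves}

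We use compatible almost complex structures that agree far down the end with a fixed cylindrical one. A \emph{plane} is a finite energy holomorphic map $\CX\to X\setminus L$ with a negative puncture. We need the following known facts.
\begin{itemize}
\item[-] \emph{Compactness} \cite{BEHWZ}. For a convergent sequence of such structures, planes with a fixed asymptotic orbit and bounded area subconverge to a building of genus zero in the same relative class. Its main level lies in $X\setminus L$ and its lower levels lie in $\R\times S^*L$.
\item[-] \emph{Index} (see \cite{CM}). A plane of Maslov index $\mu$ has Fredholm index $\mu-1$. This does not require orientability. The Conley--Zehnder index counts half-turns of the unstable line of the geodesic flow. That line is transverse to the vertical, so the count is the Maslov index of $TL$ along the geodesic.
\item[-] \emph{Automatic transversality} \cite[Theorem 1]{We}. An immersed curve of genus $g$ with non-degenerate orbits, of which $e$ are even, is regular if its index exceeds $2g-2+e$. In particular, an immersed plane of index $0$ is regular.
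\item[-] \emph{Adjunction} \cite{Si}. For planes asymptotic to a given simple orbit, the number of singularities, counted with positive multiplicities, depends only on the homotopy class as an asymptotically cylindrical map.
\end{itemize}

\subsection{Finiteness}

\begin{proposition}\label{finite}
The boundaries of the minimal discs attached to $L$ lie in finitely many free homotopy classes.
\end{proposition}

\begin{proof}
Fix $J_0$, cylindrical on the whole end. Let $\Delta$ be a minimal disc. Its Maslov index is $1$, so its boundary is a one-sided simple curve, and is isotopic to a simple geodesic. By Lemma \ref{collar}, we may assume that near $L$ the disc is the cylinder over the corresponding Reeb orbit $c$. Choose $J_1$, equal to $J_0$ near $L$, for which $\Delta\setminus\del\Delta$ is holomorphic. Join $J_0$ to $J_1$ by a path $J_s$ that is constant near $L$.

Consider the set of $s$ for which there is an embedded $J_s$-plane of area $\frac12$ asymptotic to $c$. It contains $1$. It is open, because these planes have index $0$, are regular, and stay embedded under deformation.

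To see that it is closed, take a limit building. Each non-constant component of its main level defines a class in $H_2(X,L)$, so has area at least $\frac12$. Hence there is exactly one such component $u$. If $u$ had more than one puncture, one of them would be capped off by a disc made of lower level components, and its orbit would be contractible in $L$. So $u$ is a plane. Its orbit is homotopic to $c$, hence equal to $c$, and the lower levels are trivial. By adjunction, $u$ is embedded.

We conclude that there is a $J_0$-plane of area $\frac12$ asymptotic to $c$. By Stokes' theorem, its part in the end has area at least the length of $c$. Only finitely many closed geodesics have length at most $\frac12$.
\end{proof}

\begin{definition}\label{inv}
Let $d(L)$ be the largest integer $d$ such that $[\del\Delta]-[\del\Delta']=d\,v$ for two minimal discs $\Delta,\Delta'$ and a non-torsion class $v\in H_1(L;\Z)$. Put $d(L)=0$ if there are no minimal discs.
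\end{definition}

By Proposition \ref{finite}, $d(L)$ is finite. By its definition, it is invariant under symplectomorphisms of $X$.

\section{Proof of Theorem \ref{mainthm}}\label{proof}

\subsection{Preliminary results}

Let $\Lambda\subset\Z^2$ be a sublattice of index $k\ge2$ in which $(k,0)$ and $(0,k)$ are primitive. Let $P=(\R^2\setminus\Z^2)/\Lambda$, a torus with $k$ punctures. It contains the two circles
\[
v_1=\{x\in\tfrac12+\Z\},\qquad v_2=\{y\in\tfrac12+\Z\}.
\]

\begin{definition}\label{growing}
A \emph{growing configuration} on $L$ consists of Lagrangian discs $D_1,D_2$ and a minimal disc $\Delta$, pairwise separate, together with an open embedding $P\subset L$, such that:
\begin{itemize}
\item[-] $\del D_i=v_i$, with co-orientations $\nu_1=dx$ and $\nu_2=dy$;
\item[-] $\del\Delta\cap P$ is the straight segment from a puncture to its translate by a primitive vector $(a,b)\in\Z^2$, where $a>-b\ge0$;
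\item[-] at the points of $\del\Delta\cap(v_1\cup v_2)$ we have $n=-A\,dx-B\,dy$, for constants $B\ge A>0$.
\end{itemize}
\end{definition}

It is enough to have this picture outside sufficiently small discs around the punctures, since $P$ can be compressed radially into their complement.

\begin{lemma}\label{criterion}
Let $D_1,D_2$ be a Kronecker pair and $\Delta$ a minimal disc separate from both. Suppose that $\del\Delta$ crosses $\del D_1$ once, positively, and misses $\del D_2$. Then $L$ has a growing configuration.
\end{lemma}

\begin{proof}
The signs of the crossings identify a thin neighbourhood of $\del D_1\cup\del D_2$ with $P$, for $\Lambda=\{x+y\text{ even}\}$. We can take the arc of $\del\Delta$ to be a segment with $(a,b)=(1,0)$. The condition $n(\del_x)<0$ is convex and excludes $\nu_1$. So Lemma \ref{collar} lets us take $A=B=1$.
\end{proof}

\begin{proposition}\label{growth}
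Let $L$ be a closed connected monotone surface with $\chi(L)<0$ that has a growing configuration. Then $d$ is unbounded on the monotone surfaces Lagrangian isotopic to $L$.
\end{proposition}

\begin{proof}
We construct a monotone $L'$, Lagrangian isotopic to $L$, that has $d(L')\ge a$ and a growing configuration with $a'>a$. The proposition follows by iteration.

By Lemma \ref{collar}, we may assume that $n=-A\,dx-B\,dy$ along the whole segment, outside a tiny neighbourhood $U$ of the punctures. Near $v_1$, the covector can be turned through $-A\,dx-s\,dy$, with $s$ going from $B$ to a small negative number. It stays negative on $(a,b)$ and never equals $\nu_1$ or $\nu_2$. So Lemma \ref{collar} gives a second minimal disc $\Delta_+$ with the same boundary.

The curve $v_1$ is non-torsion, since it crosses $v_2$ positively $k$ times. Mutate along $D_1$, with $t=x-\frac12$ and $\theta=2\pi y/k$. The discs $D_2$ and $\Delta_+$ have sign $+$, and $\Delta$ has sign $-$. On the new surface $L'$ we get minimal discs with
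\[
[\del\Delta']-[\del\Delta_+']=\tau_*[\del\Delta]-[\del\Delta]=a[v_1].
\]
Hence $d(L')\ge a$.

We now straighten $\del\Delta'$. On $\R^2$ the twist is $(x,y)\mapsto(x,y+f(x))$, where $f(x+1)=f(x)+k$, and $f=kj$ near each integer $j$. The shears
\[
\tau_s(x,y)=\bigl(x,\ y+(1-s)f(x)+skx\bigr),\qquad s\in[0,1],
\]
descend to $P$ and fix the punctures. Cut off their generating vector field deep inside $U$, so that they extend to an isotopy of $L'$ starting at $\tau$. The sets $\tau_s(U)$ stay close to the punctures. Elsewhere in $P$, the covector $(\tau_s)_*n$ has $dy$-component $-B<0$. It therefore avoids the links of $D_1'$ and $D_2'$, whose covectors are $-dx$ and $dy$.

By Lemma \ref{collar}, we get a minimal disc separate from $D_1',D_2'$ whose link is the image under $\tau_1$ of that of $\Delta$. Away from the punctures it has direction $(a,b+ka)$ and covector $(kB-A)\,dx-B\,dy$. Now use the coordinates $(y,-x)$ and the ordered pair $(D_2',D_1')$. We obtain the picture of Definition \ref{growing} with
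\begin{equation}\label{recursion}
(a',b')=(ka+b,\,-a),\qquad (A',B')=(B,\,kB-A).
\end{equation}
As $k\ge2$, we have $a'>a=-b'>0$ and $B'\ge A'>0$.
\end{proof}

\subsection{The setup}\label{setup}

We now produce growing configurations by adding parallel sheets to a surface. A \emph{monotone pair} $(K,T)$ consists of two closed connected Lagrangian surfaces that meet transversally and have monotone union. A Morse function is \emph{balanced} if all its saddles have value $0$. Adding a small loop, or \emph{kink}, to the zero level gives a balanced function with one more saddle and one more extremum.

Take a Weinstein neighbourhood of $T$ in which $K$ is a union of fibres. Let $g$ be a balanced function on $T$ whose extrema are exactly the points of $K\cap T$. Using the cotangent lifts of Morse charts $g=\mathrm{const}\pm|q|^2$, put positive necks at the minima and negative necks at the maxima. Call the resulting surface $K_1$, and let $T_1$ be the graph of $-\epsilon\,dg$.

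\begin{lemma}\label{sheet}
For small $\epsilon>0$, $(K_1,T_1)$ is a monotone pair, and its intersection points are the saddles of $g$.
\end{lemma}

\begin{proof}
Near an extremum, $T_1$ lies in $\{h=0\}$ over a ray of the $w$-plane. On this ray $\delta$ is small and of the sign opposite to that on the neck. So $T_1$ misses $K_1$ there. Elsewhere the two surfaces meet at the zeros of $dg$.

Both surfaces are monotone. The remaining loops to check go from one saddle to another on $T$ and return on $T_1$. Such a loop bounds a thin strip. Its area is zero because $g$ vanishes at both saddles. Its Maslov index is zero because, at a saddle, the tangent planes to the graphs of $-s\,dg$, $0\le s\le\epsilon$, form a path as in section \ref{surgery}.
\end{proof}

\begin{proposition}\label{general}
Let $(K,T)$ be a monotone pair with $m$ intersection points. Suppose there is an embedded symplectic bigon of area $\frac12$, with one side on $K$ and one on $T$. Suppose it meets $K\cup T$ only along its sides, and $K\cap T$ only at its corners. Then there is a connected monotone surface with a growing configuration and with Euler characteristic
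\begin{itemize}
\item[-] $\chi(K)-2mj$, for every $j\ge2$, if $T$ is a torus and $m\in\{2,4\}$;
\item[-] $\chi(K)-12$, if $T\cong\RP^2$ and $m=4$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{The function.} In each case $T$ has a balanced function $g$ with $m$ extrema and a zigzag. On the torus take \eqref{cos}, and for $m=4$ add two kinks away from the zigzag. On $\RP^2$ start from $x_0x_1/|x|^2$, which has two extrema. Add a kink enclosing a positive region, and on its loop add a second kink pointing into that region. The two arcs between the new saddles form a zigzag.

At a corner of the bigon, the tangent cone is spanned by a vector and a covector of $T$ that pair non-trivially. In suitable coordinates on $T$ we may therefore assume that the corner is $\qd00$ or $\qd0\pi$. As $n$ has constant sign on the tangent of the side on $T$, there is one corner of each type. That side is oriented towards the corner $\qd00$.

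A gradient line of $g$ through an interior point of $\alpha_1$ joins a maximum to a minimum. After moving $g$ by a diffeomorphism of $T$, this line is the side of the bigon, with the minimum at $\qd00$. We can also arrange that the extrema are the points of $K\cap T$, and that our coordinates at the corners are Morse charts up to scale.

\emph{Two sheets.} Apply Lemma \ref{sheet}. The bigon is rounded to a minimal disc $\Delta$ attached to $K_1$. On the tangent of its side on $T$, the covector $n$ is negative and $-dg$ is positive. Hence, for small $\epsilon$ and away from the extrema, the segments from $0$ to $-\epsilon\,dg$ miss the interior of $\Delta$. Near the extrema, $\delta$ has opposite signs on $\Delta$ and on $T_1$. In particular $T_1\cap\Delta=\emptyset$.

Near the zigzag, $K_1$ is the graph of $\epsilon\,dg$ over $T_1$. Perform surgery at all points of $K_1\cap T_1$, as in Lemma \ref{zigzag}. We get a monotone surface $K_2$ with a Kronecker pair $D_1,D_2$, separate from $\Delta$. The curve $\del\Delta$ meets the zero level of $g$ once, on $\alpha_1$. There $\nu_1=-dg$, so the crossing is positive. Lemma \ref{criterion} applies. This settles the case $j=2$. For $T\cong\RP^2$ there are three saddles, so $\chi(K_2)=\chi(K)+2-2\cdot7$.

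\emph{More sheets.} Let $T$ be a torus, so that $g$ has $m$ saddles. There is a balanced function $g'$ on $T_1$ whose extrema are these saddles, with a minimum at $y$ and a maximum at $y'$, and with non-zero derivative along the open arcs $\alpha_1,\alpha_2$. For \eqref{cos}, take $\cos\theta_2-\cos\theta_1$. For $m=4$, add two kinks, and move the new extrema into place within the connected complement of the zigzag. After a modification near $y$ and $y'$, the charts of section \ref{example} are Morse charts for $g'$.

We can thus form $K_2$ by applying Lemma \ref{sheet} to $(K_1,T_1)$ and $g'$. This gives a monotone pair $(K_2,T_2)$ with $m$ intersection points. The torus $T_2$ misses $\Delta$, being close to $T_1$. It also misses $D_1$ and $D_2$. Indeed, near $y$ and $y'$ it lies in $\{h=0\}\setminus K_2$. Along the rest of $\alpha_i$, the covector $\nu_i$ vanishes on $T\alpha_i$ and $dg'$ does not.

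Now apply Lemma \ref{sheet} another $j-2$ times. All these changes take place in an arbitrarily small neighbourhood of $T_2$, so the three discs are unaffected. Each step lowers $\chi$ by $2m$.
\end{proof}

We apply this to four explicit pairs. Normalise homogeneous coordinates by $\sum|z_j|^2=3$. Then $p_j=|z_j|^2-1$ and $\theta_j=\arg z_j$ give action-angle coordinates, with $\omega=\frac1{2\pi}\sum dp_j\wedge d\theta_j$. The zero section $F=\{p=0\}$ is the Clifford torus. With $r\in\R$ and $u\in\CX$, put
\[
S=\{[r:u:\bar u]\},\qquad S'=\{[u:r:\bar u]\},
\]
\[
T=\{|z_2|=1,\ z_0\bar z_1\in i\R\},\qquad T'=\{|z_0|=1,\ z_1\bar z_2\in\R\}.
\]
The surfaces $S,S'$ are unitary images of $\RP^2$, and $T,T'$ are unitary images of $F$. Near $F$, each is the conormal bundle of one or two straight circles in $F$. The following intersections lie on $F$ and are transverse:
\[
\#(S\cap S')=3,\qquad \#(S\cap T)=\#(S'\cap T)=2,\qquad \#(T'\cap T)=4 .
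\]
Moreover $S\cap S'\cap T=\emptyset$. The standard $\RP^2$ meets $F$ transversally in four points.

\begin{lemma}\label{unions}
The unions $S\cup S'\cup T$, $T'\cup T$ and $F\cup\RP^2$ are monotone.
\end{lemma}

\begin{proof}
A Lagrangian plane determines a unit vector $\det^2$ in $(\Lambda^2_{\CX}TX)^{\otimes2}$, a bundle whose Chern form is $2\omega$. Along a minimal Lagrangian this section is parallel \cite{CiG}, and all our surfaces are minimal. At each double point the two branches have the same $\det^2$. Indeed, in the first two unions both have the form $\lambda\oplus J\lambda^\perp$ with $\lambda$ a line in $TF$, and in the third they are $TF$ and $J(TF)$. In a unitary frame the branches are therefore $\R^2$ and $e^{i\beta}\R\oplus e^{-i\beta}\R$, and the path of section \ref{surgery} has constant $\det^2$. The Chern--Weil formula gives $\mu=2\omega$.
\end{proof}

\begin{lemma}\label{large}
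Every $\chi\notin\{-3,-4,-8\}$ satisfying \eqref{range} is the Euler characteristic of a connected monotone surface with a growing configuration.
\end{lemma}

\begin{proof}
Let $S\#S'$ be the surgery of $S\cup S'$ at its three double points. Once the bigons are found, Proposition \ref{general} gives the following values, with $j\ge2$. They cover the stated range.
\[
\begin{array}{c|cccc}
\text{pair} & (S,T) & (T',T) & (S\#S',T) & (F,\RP^2)\\ \hline
m & 2&4&4&4\\
\chi & 1-4j & -8j & -4-8j & -12
\end{array}
\]

For $(F,\RP^2)$, take the bigon $\{[\xi:1:1]:|\xi|\le1,\ \im\xi\ge0\}$.

For the others, consider the sphere $Y=\{|z_2|=1\}$. The map $\xi=z_0/z_1$ is its symplectic reduction, onto a round sphere of area $2$. The torus $T$ is the preimage of the imaginary axis, and $F$ is the preimage of the unit circle. The surfaces $S$, $S'$ and $T'$ meet $Y$ only inside $F$, and each circle of $S\cap Y$ or $T'\cap Y$ projects bijectively to the unit circle. Extend half of such a circle to a section over $\{|\xi|\le1,\ \operatorname{Re}\xi\ge0\}$. This is a symplectic bigon of area $\frac12$, as required for $(S,T)$ and $(T',T)$.

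The bigon of $(S,T)$ meets $S'$ only at points of $S\cap S'$ inside its side. Near these points, push it slightly in the direction $\dot p=(-2,1,1)$, which is tangent to $S$. The moved points have $|z_2|>1$ and $|z_1|>|z_0|$, which is impossible on $S'$. The bigon now misses $S'$, and serves for $(S\#S',T)$.
\end{proof}

\subsection{The three remaining surfaces}

Let $\zeta=e^{2\pi i/3}$.

\begin{lemma}\label{eight}
There is a connected monotone surface with $\chi=-8$ that has a growing configuration.
\end{lemma}

\begin{proof}
Let $O$ and $O'=-O$ be round discs of area $1$ in $\CX$ that overlap in a lens of area $\frac12$. Let $C,C'$ be their boundaries, meeting at the points $c_\pm$. The tori $C\times C$ and $C'\times C'$ meet in four points. Their union is monotone in $\CX^2$. Indeed, its first homology is generated by loops in the tori and by boundaries of the products of the lens with a point $c_\pm$. Each such product has area $\frac12$ and Maslov index $2-1$, the terms coming from the tangent and the normal direction.

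In action-angle coordinates about $0$, the circle $C'$ is the graph of $df$ over $C$. We may assume that $f(\theta+\pi)=-f(\theta)$, and that the only critical points are a maximum $c_+$ at $\theta=0$ and a minimum $c_-$ at $\theta=\pi$. Then $C'\times C'$ is the graph of $dg$, where $g=f(\theta_1)+f(\theta_2)$. As in \eqref{cos}, there is a zigzag from $y=(c_+,c_-)$ to $y'=(c_-,c_+)$ inside $\{\pi\le\theta_2\le2\pi\}$. Its bigons $B_1,B_2$ lie in $(O\cup O')\times O'$.

The symplectic bigon $\Delta=\{c_+\}\times(O\cap O')$ meets them only at $y$. Take the Morse chart at $y$ to be linear in Morse coordinates of the two factors. In the plane $\psi=\frac\pi4$, the two crescents are the quadrants $\pm\qd{\frac\pi4}{\frac\pi4}$, and $\Delta$ is $\qd{\frac\pi4}{\frac{5\pi}4}$.

All these surfaces lie in $\bigl(O\times(O\cup O')\bigr)\cup\bigl((O\cup O')\times O'\bigr)$. Apply area preserving maps to the two factors, taking $O$, respectively $O'$, to the centred disc of area $1$, and $O\cup O'$ into the centred disc of area $\frac74$. The image lies in the open ball of capacity $3$, hence in $X$.

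Put negative necks at $y$ and $y'$, the neck that rounds $\Delta$ at $(c_+,c_+)$, and any neck at $(c_-,c_-)$. We get a monotone surface with $\chi=-8$. By \eqref{table}, the arcs in the neck at $y$ are $\psi=\delta$, $\psi=\frac\pi2-\delta$ and $\psi=\frac\pi4$, with $-\frac{5\pi}8\le\delta\le0$. They are disjoint, so Lemma \ref{flip} applies. The neck disc is co-oriented from the graph towards $C\times C$. Hence the new crossing of $\del D_1$ and $\del D_2$ has the same signs as the crossing at $y$ in Lemma \ref{zigzag}. So $D_1,D_2$ form a Kronecker pair, and Lemma \ref{criterion} applies.
\end{proof}

\begin{lemma}\label{four}
There is a connected monotone surface with $\chi=-4$ that has a growing configuration.
\end{lemma}

\begin{proof}
The double points of $S\cup S'$ are given by the vectors $e_j=(1,\zeta^{-j},\zeta^j)$. The element $\operatorname{diag}(1,\zeta^{-1},\zeta)$ permutes them cyclically and preserves $S$, $S'$ and $F$. The circles $S\cap F$ and $S'\cap F$ cut the flat torus $F$ into three rhombi. In the angles $\theta/2\pi$, their sides are $\frac13(0,1,-1)$ and $\frac13(1,0,-1)$. These make an angle of $\pi/3$ and their sum is a period. So one rhombus $Q$ has both acute corners at $e_0$, and its obtuse corners at $e_1$ and $e_2$.

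In the coordinates $z=\sum u_je_j$ we have
\[
S=\{u_j\in\R\},\qquad S'=\{u_j\in\zeta^j\R\},\qquad F=\{\bar u_0u_1+\bar u_1u_2+\bar u_2u_0=0\}.
\]
The line $u_0=0$ meets $S$ and $S'$ in great circles through $e_1,e_2$. Let $\Delta$ be a lune of angle $\pi/3$ between them. It has area $\frac12$ and meets $F$ only at its corners.

By symmetry it suffices to examine the corners at $e_0$. There $TF=\{u_2=-\bar u_1\}$, and
\[
(u_1,u_2)=(q_1-\zeta p_1,\ q_2+\bar\zeta p_2)
\]
defines linear Darboux coordinates on the tangent space, up to scale. We extend them to a chart by the action-angle coordinates, in which $S$, $S'$ and $F$ are linear. The corners of lunes of angle $\pi/3$ are $\pm\qd00$ and $\pm\qd{\frac\pi2}{-\frac\pi2}$. The acute corners of rhombi are $\pm\qd{-\frac\pi4}{\frac\pi4}$, and the obtuse ones are $\pm\qd{-\frac\pi4}{-\frac{3\pi}4}$.

Perform the surgery with necks that round $\Delta$ at $e_1,e_2$, and any neck at $e_0$. We get a monotone surface with $\chi=-4$, and $Q$ becomes a Lagrangian disc $D_1$. Modulo $\pi$, an obtuse corner gives the arc $\psi=-\frac\pi4-\delta$. This misses $\psi=0$ in a positive neck and $\psi=\frac\pi2$ in a negative neck. So $\del D_1$ misses $\del\Delta$.

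Let $D_2$ be the neck disc at $e_0$. Both arcs of $\del D_1$ in that neck have $\nu_1=d\theta_+$. They come from opposite corners of $Q$, so they run through the neck in the same direction. Hence $D_1,D_2$ form a Kronecker pair. Apply Lemma \ref{flip} at $e_1$, and then Lemma \ref{criterion}.
\end{proof}

\begin{lemma}\label{three}
There is a connected monotone surface with $\chi=-3$ that has a growing configuration.
\end{lemma}

\begin{proof}
\emph{The surface.} For large $R$, put $Z_j=\exp\bigl(Rp_j+i(\theta_{j+1}-\theta_{j+2})\bigr)$, with indices modulo $3$. This identifies the complement of the coordinate lines with the part $\{|Z_j|>e^{-R}\}$ of the complex torus $\{Z_0Z_1Z_2=1\}$. The form $\omega$ is a constant multiple of $\im\Omega$, where $\Omega=d\log Z_1\wedge d\log Z_2$. So the fibres $E_t$ of
\[
W=Z_0+Z_1+Z_2
\]
are Lagrangian. For $t^3\neq27$, $E_t$ is a smooth plane cubic with three punctures. The residue $\varpi$, defined by $\Omega=dW\wedge\varpi$, extends to a nowhere vanishing holomorphic form on the cubic.

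The end $Z_2\to0$ of $E_0$ is the graph of an exponentially decaying closed $1$-form over the Lagrangian cylinder $\{Z_0=-Z_1\}$, with fibre coordinate $\log(-Z_0/Z_1)$. Cut off its decaying primitive by a function of $|Z_2|$, far out and independently of $R$. The end of the cylinder closes up in $X$ to a M\"obius band in the projective plane $\{[u:-\bar u:r]\}$. Treating the three ends alike, we get a Lagrangian surface $L$ with $\chi=-3$.

It is invariant under the cyclic permutation of coordinates and under $Z\mapsto\zeta Z$. Hence so is the class in $H^1(L;\R)=H^1(E_0;\R)$ defined by $\mu-2\omega$. By the first symmetry this class vanishes on the loops around the punctures. The second symmetry is a rotation of order three of the cubic, so the class is zero. Thus $L$ is monotone.

\emph{The Lagrangian discs.} For $0\le t<3$, the real points of $E_t$ form three arcs, one for each choice of the positive coordinate. With the punctures they form a single circle. This circle is a leaf of the linear foliation $\im\varpi=0$. So the other leaves are closed, avoid the punctures, and fill a cylinder. On $W^{-1}(\R)$ we have $\im\Omega=dt\wedge\im\varpi$. Hence any smooth choice of one such leaf in each $E_t$ sweeps out a Lagrangian annulus.

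On the real locus, $W$ has a non-degenerate minimum $3$ at $(1,1,1)$. By Vey's Morse lemma \cite{Ve}, there are real analytic coordinates $(u,u')$ with $\Omega=du\wedge du'$, in which $W$ is an analytic function of $u^2+u'^2$. After complexifying, the plane $u,u'\in i\R$ is Lagrangian and is swept out by leaves with $t$ just below $3$. Continue this family to $t=0$, ending at the middle leaf of the cylinder. This gives a Lagrangian disc $D_1$ over $W\in[0,3]$. Put $D_2=\zeta D_1$, which lies over $[0,3\zeta]$. We cut off the ends of $E_0$ beyond these discs.

The punctures of $E_0$ are the three fixed points of the rotation, and the real circle passes through all of them. So there is a flat coordinate $\xi$, with $d\xi$ a real multiple of $\varpi$, for which
\[
E_0=(\CX\setminus\Z[\zeta])\big/\,i\sqrt3\,\Z[\zeta].
\]
A normal vector $\eta$ has covector $\im(dW(\eta)\,d\xi)$ up to a positive factor, after a choice of the sign of $\xi$. Hence $x=\frac2{\sqrt3}\im\xi$ and $y=\frac2{\sqrt3}\im(\zeta\xi)$ identify $E_0$ with $P$ for $\Lambda=\{x\equiv y \bmod 3\}$. We have $\del D_i=v_i$, $\nu_1=dx$ and $\nu_2=dy$.

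\emph{The minimal disc.} The surface $L$ is also invariant under the exchange of $z_0$ and $z_1$. This acts by $Z\mapsto(\bar Z_1,\bar Z_0,\bar Z_2)$ and takes $\varpi$ to $-\bar\varpi$. On its fixed line $\ell=\{z_0=z_1\}$, write $Z_0=\rho e^{i\beta}$, so that $W=2\rho\cos\beta+\rho^{-2}$. The intersection $L\cap\ell$ is one circle. It consists of the arc $W=0$, with its ends straightened to $\beta=\pm\frac\pi2$ and joined through the point $z_2=0$.

Let $\Delta\subset\ell$ be the disc on the side $W<0$ of this arc. As $R\to\infty$, it converges to half of $\ell\cap\{|z_2|\le1\}$, which has area $\frac12$. Since areas lie in $\frac12\Z$, the disc $\Delta$ is minimal for large $R$. It is separate from $D_1$ and $D_2$, because near them it lies over the negative real axis.

Its covector is $n=-dx$. Its boundary in $E_0$ is fixed by a reflection taking $d\xi$ to $-d\bar\xi$, so it is the segment from a puncture to its translate by $i\sqrt3$. Thus $(a,b)=(2,-1)$. The covectors $-dx-s\,dy$, $0\le s\le1$, are negative on $(2,-1)$ and differ from $\nu_1,\nu_2$. By Lemma \ref{collar}, we get a growing configuration with $A=B=1$.
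\end{proof}

\begin{remark}
For $\chi=-3$, the recursion \eqref{recursion} gives $a=2,5,13,34,\dots$. Together with $1$, any two consecutive terms form a Markov triple.
\end{remark}

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If $\Sigma$ is the torus, the statement is the theorem of \cite{V1}. Otherwise $\Sigma$ is non-orientable and $\chi(\Sigma)$ satisfies \eqref{range}. By Lemmas \ref{large}, \ref{eight}, \ref{four} and \ref{three}, there is a closed connected monotone Lagrangian surface $L$ with $\chi(L)=\chi(\Sigma)$ that has a growing configuration. An orientable Lagrangian surface in $\CP^2$ is null-homologous and so has $\chi=0$. Hence $L$ is non-orientable, and is diffeomorphic to $\Sigma$.

By Proposition \ref{growth}, the invariant $d$ is unbounded on the monotone surfaces Lagrangian isotopic to $L$. By Proposition \ref{finite}, it is finite on each of them. We can therefore choose infinitely many of these surfaces with distinct values of $d$. No two of them are related by a symplectomorphism of $\CP^2$.
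\end{proof}

\end{document}
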